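# Recognizing projective special complex manifolds from their c-projective structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions, with no genericity assumption, for a c-projective structure of complex dimension $n\ge2$ to be locally induced by a conical special complex manifold. The structure determines at most $n^2(n+1)/2$ vector spaces, and it is so induced exactly when one of them contains a real subspace satisfying explicit algebraic conditions. Equivalently, the structure is real-analytic and each of its finite jets at the given point is realizable. We describe all realizations of a simply connected manifold and prove a continuation theorem. In the analytic case, jets of order $8(n+1)^6$ decide realizability away from a totally geodesic submanifold, whereas no finite order decides it at every point. We also remove two differential equations from the hypotheses of the realization theorem of Cortés and Hasegawa.

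## 1. Introduction

Conical special complex manifolds and their $\mathbb C^*$-quotients, the projective special complex manifolds, were defined in [ACD]. They are the metric-free counterparts of conical and projective special Kähler manifolds, and they are the input of the generalized c-maps of [CH1]. By [CH1], the quotient carries a canonical c-projective structure. This raises the question of which c-projective structures occur.

Cortés and Hasegawa [CH2, Theorem 3.10] proved that a c-projective structure occurs if there is a circle bundle of *projective special complex base (PSCB) type* over it. Their theorem extends results of Mantegazza [M] and of Macia and Swann [MS] on Kähler manifolds. Its hypothesis asks for a bundle, a connection and two families of tensor fields which together solve a nonlinear system of one algebraic and four differential equations. It does not say for which c-projective structures this system is solvable. That is the problem treated here.

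We first show that the algebraic equation implies a linear eigenvalue problem for matrices built from the Weyl tensor (Lemma 3.1). This leaves at most $n^2(n+1)/2$ candidates for the trace tensor $\bar{\mathcal B}$ of [CH2]. Each candidate determines a vector space, its *envelope*. Our main result, Theorem 3.7, states that the following are equivalent:

- the structure is realizable near a point;
- it is real-analytic there, and each of its finite jets at that point is realizable;
- it is real-analytic of type $(1,1)$ there, and some finite-dimensional envelope contains a real subspace satisfying four algebraic conditions.

The second statement consists of universal polynomial equations and inequalities on jets. The third replaces the unknown tensor fields of [CH2] by a point of a Grassmannian.

Theorem 4.2 describes all realizations of a simply connected manifold. It also shows that, for an analytic structure, realizability spreads from any open set to the complement of a totally geodesic submanifold. Theorem 4.3 gives the same conclusion from a pointwise condition of order $8(n+1)^6$. If the Weyl tensor has no null vector at some point, there is no exceptional submanifold, and the bundle required in [CH2] is produced by the construction (Corollary 4.4). Theorem 4.5 shows that two of the four differential equations of [CH2] are redundant for $n\ge3$, and reduce to one condition on the Cotton–York tensor for $n=2$.

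One would like a criterion of finite order that is valid at every point. Proposition 5.1 shows that there is none, in any dimension $n\ge2$. Section 5 also shows that the order in Theorem 4.3 must grow with $n$, and that two different candidates can both be realized. We do not claim that the numbers $n^2(n+1)/2$ and $8(n+1)^6$ are optimal.

The method is modelled on Calabi's rank criterion and extension theorem for Kähler immersions [Ca]. The spaces $\mathcal H_w$ from which the envelope is built are the spaces of affine sections of Borówka and Calderbank [BC]. Holomorphic immersions with antiholomorphic transversal bundle were studied in [NPP]. Lemma 4.1 recovers a map from its linear projections, an idea familiar from projective reconstruction [HS]. Lemma 2.3 is a standard stabilization argument, as in [Si].

## 2. Preliminaries

Let $X$ be a connected complex manifold of complex dimension $n\ge2$ with a c-projective structure $\mathcal P$; see [CEMN] for this notion. Put
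$$m=n+1,\qquad \nu=n^2(n+1)/2 .$$
Repeated indices are summed from $1$ to $n$, and *analytic* means real-analytic. An analytic function on a sufficiently small polydisc $U$ extends holomorphically to $U\times\bar U$, and we write $w$ for the variable replacing $\bar z$. A function is $O(l)$ at a point if its Taylor series there has no terms of total degree less than $l$. We write $f_a=\partial f/\partial z^a$ and $j^1f=(f,f_1,\dots,f_n)$.

### 2.1. Realizations

A *conical special complex manifold* $(M,J,\nabla,\xi)$ is a complex manifold with a flat torsion-free connection and a nowhere vanishing vector field, such that $\nabla J$ is symmetric, $\nabla\xi=\mathrm{Id}$ and $\nabla_\xi J=0$. Suppose that $\zeta=\frac12(\xi-iJ\xi)$ generates a principal $\mathbb C^*$-action with quotient $X$. Projecting $D=\nabla-\frac12J\nabla J$ by a principal connection of type $(1,0)$ gives the canonical c-projective structure on $X$ [CH1]. If this is $\mathcal P$, we call $M$ a *realization* of $(X,\mathcal P)$.

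We use the extrinsic description of [ACD]; see also [CH2, §2.2]. Over a simply connected base, a conical special complex structure on a holomorphic $\mathbb C^*$-bundle $M$ is the same as an equivariant holomorphic immersion $\hat f:M\to\mathbb C^{2m}$, up to $GL(2m,\mathbb R)$, whose tangent spaces $F$ satisfy $F\oplus\bar F=\mathbb C^{2m}$. The connection $D$ is differentiation followed by projection onto $F$ along $\bar F$. The map $\hat f$ is $\zeta$ written in a parallel frame. There is no holonomy around the fibres, since $t^{-1}Y$ is parallel along them for an invariant $(1,0)$-field $Y$ and a fibre coordinate $t$.

Locally $\hat f=tf(z)$, and $F$ is the image of $j^1f$. We call a holomorphic map $f:U\to\mathbb C^{2m}$ *regular* if $F\oplus\bar F=\mathbb C^{2m}$. For such a map we write
$$f_{ab}=\Gamma^c_{ab}f_c+\Gamma^0_{ab}f+B^c_{ab}\overline{f_c}+B^0_{ab}\bar f .\tag{2.1}$$
The induced c-projective structure is the class of the connection with Christoffel symbols $\Gamma^c_{ab}$.

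### 2.2. Local expressions

In holomorphic coordinates, $\mathcal P$ is determined by the trace-free part $\Pi^c_{ab}$ of the Christoffel symbols of any of its connections. The tensor $W^c_{ab\bar d}=-\partial_{\bar d}\Pi^c_{ab}$ is the $(1,1)$-part of its Weyl curvature.

For a regular map put $\kappa=\frac1m\log|\det(j^1f,\overline{j^1f})|$. Then (2.1) gives $\Gamma^c_{ac}=m\kappa_a$, so that
$$\Gamma^c_{ab}=\Pi^c_{ab}+\kappa_a\delta^c_b+\kappa_b\delta^c_a .\tag{2.2}$$
We call $h_{a\bar d}=-\partial_a\partial_{\bar d}\kappa$ the *trace form* of $f$. Applying $\partial_{\bar d}$ to (2.1) and taking the coefficient of $f_c$ gives the Gauss equation
$$\overline{B^c_{de}}\,B^e_{ab}=R^c_{ab\bar d},\qquad\text{where}\quad R^c_{ab\bar d}:=W^c_{ab\bar d}+h_{a\bar d}\delta^c_b+h_{b\bar d}\delta^c_a .\tag{2.3}$$
This is the $(1,1)$-part of condition (5) of [CH2, Definition 3.1], and $h$ is a constant multiple of the tensor $\bar{\mathcal B}$ used there.

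**Definition 2.1.** The structure $\mathcal P$ is *realizable to order $k$ at $p$* if there is a germ of a regular map at $p$ whose symbols $\Pi'$ satisfy $\Pi'-\Pi=O(k+1)$.

The $k$-jet of $\Pi'$ is a rational function of the $(k+2)$-jet of the map and its conjugate. By the Tarski–Seidenberg theorem, realizability to order $k$ is therefore a semialgebraic condition on the $k$-jet of $\Pi$, depending only on $n$ and $k$.

Now let $\mathcal P$ be analytic. For each $w$ consider the linear system
$$u_{ab}=\Pi^c_{ab}(z,w)u_c+\Pi^0_{ab}(z,w)u,\qquad \Pi^0_{ab}=\tfrac1{n-1}\big(\Pi^c_{ae}\Pi^e_{bc}-\partial_c\Pi^c_{ab}\big).\tag{2.4}$$
We say that $\mathcal P$ has *type $(1,1)$* if (2.4) is completely integrable for every $w$. Taking a trace in the identity $u_{abd}=u_{dba}$ shows that no other choice of $\Pi^0$ can be integrable. Type $(1,1)$ is a polynomial condition on the $2$-jet of $\Pi$. It says that the holomorphic projective structures $\Pi(\cdot,w)$ are flat; compare [BC, Proposition 2.5]. Under a change of coordinates, the solutions of (2.4) transform as holomorphic densities of weight $-1/m$.

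**Lemma 2.2.** *The structure induced by a regular map $f$ is analytic of type $(1,1)$. For $w=\bar y$, the solutions of (2.4) are the functions $e^{-\kappa(\cdot,w)}\,\ell\circ f$, where $\ell$ is a linear form vanishing on $\overline{F_y}$.*

*Proof.* Extend (2.1) to $U\times\bar U$ and apply $\ell$. By (2.2), the given functions solve a system of the form (2.4) with some coefficient $\Pi^0$. Their $1$-jets at $y$ are arbitrary, so that system is integrable and hence equals (2.4). ∎

**Lemma 2.3.** *Let $\mathcal F$ be a space of dimension at most $l$ of analytic vector-valued functions on a connected manifold. At the points of a dense open set, no nonzero element of $\mathcal F$ is $O(l)$.*

*Proof.* Let $\mathcal F_k(p)$ consist of the elements that are $O(k)$ at $p$. On a dense open set, $\mathcal F_0\supset\dots\supset\mathcal F_l$ are subbundles of the trivial bundle. The derivative of a section of $\mathcal F_{k+1}$ lies in $\mathcal F_k$. If $\mathcal F_k=\mathcal F_{k+1}$, this subspace is therefore locally constant, and its elements vanish identically. So the dimension drops at each step until it is zero. ∎

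## 3. Characterization of realizable c-projective structures

### 3.1. The Gauss equation as an eigenvalue problem

The tensors $B^c_{ab}=B^c_{ba}$ at a point form a complex vector space of dimension $\nu$.

**Lemma 3.1.** *There are endomorphisms $K_{j\bar d}(W)$ of this space, depending real-linearly and $GL(n,\mathbb C)$-equivariantly on $W$, such that every solution $(B,h)$ of (2.3) with $h$ Hermitian satisfies*
$$K_{j\bar d}(W)\,B=h_{j\bar d}\,B\qquad(1\le j,d\le n).$$

*Proof.* Consider the matrices $B_a=(B^c_{ab})$ and $R_{a\bar d}=(R^c_{ab\bar d})$. Equation (2.3) reads $R_{a\bar d}=\overline{B_d}B_a$, so associativity gives
$$B_jR_{a\bar d}=\overline{R_{d\bar j}}\,B_a .$$
With $T^c_{jab,d}=h_{j\bar d}B^c_{ab}$, this becomes
$$T^c_{ajb,d}+T^c_{bja,d}-T^c_{jab,d}-\delta^c_d\,T^e_{jab,e}=\overline{W^c_{de\bar j}}\,B^e_{ab}-B^c_{je}W^e_{ab\bar d}.\tag{3.1}$$

Regard the left side as an operator $\Lambda$ on all tensors $T$ symmetric in $a,b$. Its first three terms act on the indices $j,a,b$, with eigenvalue $1$ on totally symmetric tensors and $-2$ on the complementary summand. The operator $T\mapsto\delta^c_dT^e_{jab,e}$ acts on the indices $c,d$, with eigenvalues $0$ and $n$. These two operators commute, so the eigenvalues of $\Lambda$ are $1,\,1-n,\,-2,\,-2-n$.

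Since $n\ge2$, the operator $\Lambda$ is invertible. Define $K_{j\bar d}(W)B$ by applying $\Lambda^{-1}$ to the right side of (3.1). ∎

**Definition 3.2.** An *eigenform* of an analytic structure $\mathcal P$ is an analytic Hermitian tensor $h$ such that $h_{a\bar d}\,dz^a\wedge d\bar z^d$ is closed and, at each point, the endomorphisms $K_{j\bar d}(W)-h_{j\bar d}$ have a nonzero common kernel.

The trace form of a realization is an eigenform. This follows from Lemma 3.1 where $B\ne0$, while $W=h=0$ where $B=0$.

Eigenvectors with different joint eigenvalues are linearly independent, and finitely many distinct analytic tensors are pairwise different at some point. Hence **a connected open set carries at most $\nu$ eigenforms**. Their entries are roots of the monic polynomials
$$\chi_{j\bar d}(\lambda)=\det\big(\lambda-K_{j\bar d}(W)\big).\tag{3.2}$$

### 3.2. The envelope of an eigenform

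Let $\mathcal P$ be analytic of type $(1,1)$ and let $h$ be an eigenform. On a small polydisc $U$ choose a real function $\kappa$ with $h_{a\bar d}=-\partial_a\partial_{\bar d}\kappa$. Put
$$\mathcal H_w=e^{\kappa(\cdot,w)}\cdot\{\text{solutions of (2.4)}\},\qquad \mathcal H=\sum_{w\in\bar U}\mathcal H_w\subset\mathcal O(U).$$
Let $\Phi:U\times\bar U\to\mathbb C^m$ be a holomorphic map whose components form a basis of $\mathcal H_w$ for each $w$.

We call $\dim\mathcal H$ the *width* of $h$. It is the rank, at any point, of the infinite matrix $(\partial_z^\gamma\partial_w^\beta\Phi^k)$ with rows $\gamma$ and columns $(\beta,k)$. In particular it does not change when $U$ is shrunk. By Lemma 2.2, the trace form of a realization has width at most $2m$.

Suppose that the width is finite. The *envelope* of $h$ is $V=\mathcal H^*$. Let $f(z)\in V$ be evaluation at $z$. Then
$$\Phi(z,w)=L(w)f(z)$$
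for linear maps $L(w):V\to\mathbb C^m$. The values of $f$ span $V$, and the $L(w)$ have no common kernel.

Put $F_z=\operatorname{im}j^1f(z)$ and $N_z=\ker L(\bar z)$. Since $j^1\Phi$ is invertible, $V=F\oplus N$. The bundle $F$ is holomorphic and $N$ is antiholomorphic. The projection onto $F$ along $N$ is
$$P=j^1f\,(j^1\Phi)^{-1}L,\tag{3.3}$$
and $Pf_{ab}\equiv\Gamma^c_{ab}f_c$ modulo $f$, with $\Gamma$ given by (2.2).

Changing $\kappa$ or the coordinates multiplies all $\mathcal H_w$ by one nowhere vanishing holomorphic function. This function is unique up to a constant, because $\mathcal H$ is finite-dimensional. On a simply connected domain of $h$ we thus obtain an immersion $[f]$ into $\mathbb P(V)$ and bundles $F$ and $N$.

Let $M$ be the pullback of $V\setminus\{0\}\to\mathbb P(V)$ by $[f]$. The tautological immersion $\hat f:M\to V$ identifies $T^{1,0}M$ with $F$, and the generator $\zeta$ of the action with $\hat f$. On $M$ define
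$$\mathcal J=i(2P-1),\qquad \alpha(v,v')=(\partial_{\overline{Pv}}P)v'\quad(v,v'\in V).$$

**Definition 3.3.** A real subspace $S\subset V$ is *admissible* if at every point

1. $\mathcal JS\subset S$,
2. $S\cap N=0$ and $S+F=V$,
3. $\alpha(s,s')=\alpha(s',s)$ for all $s,s'\in S$.

It is *unobstructed at $p$* if in addition

4. $(\bar\partial P)_p\,s=0$ for every $s\in S$ with $P_ps\in\mathbb Cf(p)$.

These conditions define a semialgebraic subset of the real Grassmannians of $V$. If (1) holds, the connection $d-\frac12\mathcal J\,d\mathcal J$ preserves $S$, $F$ and $N$. It is then enough to check (2) at one point.

### 3.3. Construction of the conical special complex manifold

Let $S$ be admissible. The complex subspaces $S^+=S+iS$ and $S\cap iS$ are $P$-invariant. By (2),
$$N=(1-P)S\subset S^+,\qquad S\cap iS\subset F .\tag{3.4}$$
Moreover $P$ maps $(S,\mathcal J)$ isomorphically onto the holomorphic bundle $I=F\cap S^+$.

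Choose a complex complement $C$ of $S^+$ in $V$, and write $\hat f=\varphi+q$ with $\varphi\in S^+$ and $q\in C$. By (3.4), the map $q:M\to C$ is a submersion. The tangent bundle of its fibres is $I$.

Let $\varpi:S_{\mathbb C}=S\otimes_{\mathbb R}\mathbb C\to S^+$ be the multiplication map, $\mathcal K$ its kernel, and $\iota$ a complex-linear right inverse. Note that $\mathcal K=0$ exactly when $S\cap iS=0$. Decompose $S_{\mathbb C}=S^{1,0}\oplus S^{0,1}$ with respect to $\mathcal J$. Then $\varpi$ maps $S^{1,0}$ isomorphically onto $I$, and
$$S^{0,1}=\varpi^{-1}(N)\supset\mathcal K .$$
Thus $S^{0,1}$ is antiholomorphic and $S^{1,0}$ is holomorphic.

Let $\vartheta:I\to S^{1,0}$ be the inverse of $\varpi$, and put
$$\eta=\vartheta-\iota|_I .$$
This is a $\mathcal K$-valued holomorphic $1$-form along the fibres of $q$, homogeneous of degree one. A *homogeneous primitive* of $\eta$ is a holomorphic map $\psi:M\to\mathcal K$ with $\zeta\psi=\psi$ and $d\psi|_I=\eta$.

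The space $S_{\mathbb C}\oplus C\oplus\bar C$ has complex dimension $2m$ and a natural conjugation. We identify it with $\mathbb C^{2m}$.

**Lemma 3.4.** *If $\psi$ is a homogeneous primitive of $\eta$, then*
$$\hat f'=(\iota\varphi+\psi,\;q,\;0):M\to S_{\mathbb C}\oplus C\oplus\bar C\tag{3.5}$$
*defines a realization of $\mathcal P$ with trace form $h$.*

*Proof.* We have $d\hat f'|_I=\vartheta$. So the tangent space $F'$ contains $S^{1,0}$ and projects onto $C$. It follows that $F'\oplus\overline{F'}=\mathbb C^{2m}$ and that $\overline{F'}\cap(S_{\mathbb C}\oplus C)=S^{0,1}$.

The $\overline{F'}$-component of $f'_{ab}$ therefore lies in $S^{0,1}$. The map $\varpi\oplus1:S_{\mathbb C}\oplus C\to V$ sends $f'$ to $f$ and $S^{0,1}$ to $N$. Applying it to (2.1) for $f'$ shows that the symbols $\Gamma'$ are those given by (2.2). ∎

**Lemma 3.5.** *The form $\eta$ is closed along the fibres of $q$. If $S$ is unobstructed at $p$, then $\eta$ has a homogeneous primitive over a neighbourhood of $p$.*

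*Proof.* Let $E$ be a local holomorphic section of $I$, and put $s=\vartheta(E)+\overline{\vartheta(E)}\in S$. In $V$ we have $s=E+\varpi\overline{\vartheta(E)}$, where the second term lies in $N$. Differentiating $PE=E$ and $P\varpi\overline{\vartheta(E)}=0$ gives
$$(\partial_{\bar Y}P)s=-\varpi\,\overline{\big(\partial_Y\vartheta(E)\big)^{0,1}}\qquad(Y\in T^{1,0}M).\tag{3.6}$$
Since $\varpi$ is injective on $S^{1,0}$, condition (3) says that the $S^{0,1}$-component of $d\vartheta$ vanishes along the fibres. But there $d\vartheta=d\eta$ has values in $\mathcal K\subset S^{0,1}$. So $\eta$ is closed.

Fix $x\in M$ over $p$, and let $\psi$ be any holomorphic fibrewise primitive near $x$. By the homogeneity of $\eta$, we have $\zeta\psi-\psi=\Theta\circ q$ for a holomorphic $\mathcal K$-valued germ $\Theta$. It suffices to solve $\mathcal E\theta-\theta=\Theta$, where $\mathcal E$ is the Euler field of $C$. Indeed, $\psi-\theta\circ q$ then extends to a homogeneous primitive.

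If $q(x)\neq0$, the equation is solvable because $\mathcal E$ does not vanish at $q(x)$. If $q(x)=0$, it is solved by a convergent power series provided that $d\Theta_0=0$. We now prove this.

When $q(x)=0$ we have $\zeta_x\in I$, so we can choose $E$ with $E_x=\zeta_x$. Define $\hat f'$ by (3.5), using the present $\psi$. Then
$$d\hat f'(\zeta-E)=\hat f'+\Theta\circ q-\vartheta(E).$$
Differentiating at $x$, where $\zeta-E$ vanishes, we find
$$d\Theta_0(dq\,Y)-\partial_Y\vartheta(E)\in\operatorname{im}d\hat f'_x .$$
By (4) and (3.6), $\partial_Y\vartheta(E)$ lies in $S^{1,0}\subset\operatorname{im}d\hat f'_x$. This image meets $\mathcal K$ only in $0$, because $(\varpi\oplus1)\hat f'=\hat f$ is an immersion. As $dq$ is onto, $d\Theta_0=0$. ∎

### 3.4. The local characterization

To recover $S$ from a realization, we need only a finite jet of the latter. Consider the four spaces of analytic functions on $U$ spanned respectively by

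- the components of $f$,
- the maps $z\mapsto L(\bar z)v$ with $v\in V$,
- the entries of $\mathcal J$ and their conjugates,
- the components of $\alpha$, evaluated along the section $f$ of $M$.

We call $l$ *sufficient at $p$* if none of these spaces has a nonzero element which is $O(l)$ at $p$. This does not depend on the choice of $\kappa$ or $\Phi$. At a given point, every large $l$ is sufficient. If the width is at most $2m$, each space has dimension at most $8m^3$. In that case $l=8m^3$ is sufficient on a dense open set, by Lemma 2.3.

We normalize at $p$ by requiring $\kappa(z,\bar p)=\kappa(p,w)=0$ and $j^1\Phi(p,w)=1$. A regular germ $f'$ can be rescaled so that its potential $\kappa'$ is normalized. By Lemma 2.2, its normalized map is then $\Phi'=L'f'$, with $\ker L'(\bar z)=\overline{F'_z}$. Solving (2.4) by power series shows that
$$\Pi'-\Pi=O(k)\ \text{ and }\ h'-h=O(k)\quad\Longrightarrow\quad\Phi'-\Phi=O(k).\tag{3.7}$$

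**Lemma 3.6.** *Let $h$ be an eigenform of finite width and let $l$ be sufficient at $p$. Suppose that a regular germ $f'$ at $p$ satisfies $\Pi'-\Pi=O(2l+3)$ and $h'-h=O(2l+3)$. Then $V$ contains an admissible subspace which is unobstructed at $p$.*

*Proof.* Define $P'$, $\mathcal J'$ and $\alpha'$ from the splitting $\mathbb C^{2m}=F'\oplus\overline{F'}$. The endomorphism $\mathcal J'$ is real. For $s\in\mathbb R^{2m}$ write $P's=v^0f'+v^af'_a$. Differentiating $P'j^1f'=j^1f'$ and $P'\overline{j^1f'}=0$ gives
$$(\partial_{\bar d}P')s=-\overline{v^a}\,P'\overline{f'_{ad}} .$$
Hence $\mathbb R^{2m}$ satisfies (1), (3) and (4) for this splitting. We transfer these properties to $V$.

Let $\mathcal U\subset\mathbb C^{2m}$ be the span of the vectors $\partial^\gamma f'(p)$ with $|\gamma|\le l+1$. By (3.7),
$$L'(w)\,\partial^\gamma f'(p)=L(w)\,\partial^\gamma f(p)+O(l+2)\qquad(|\gamma|\le l+1).$$
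Since $l$ is sufficient, the assignment $\partial^\gamma f'(p)\mapsto\partial^\gamma f(p)$ gives a well-defined linear surjection $\rho:\mathcal U\to V$.

Let $u\in\mathcal U$. By (3.3), the coefficients of $P'u$ in the frame $j^1f'$ agree modulo $O(l+1)$ with those of $P\rho u$ in the frame $j^1f$. Consequently
$$P'u\in\mathcal U\quad\text{and}\quad\rho P'u=P\rho u\qquad\text{modulo }O(l+1).$$
It follows that $\rho\,\alpha'(u,u')=\alpha(\rho u,\rho u')$ modulo $O(l)$ for $u,u'\in\mathcal U$.

Put $S'=\mathcal U\cap\mathbb R^{2m}$ and $S=\rho S'$. The relations above show that $S$ satisfies (4) at $p$, and satisfies (1) and (3) modulo $O(l)$. As $l$ is sufficient, (1) and (3) hold identically.

It remains to check (2) at $p$. We have $\mathbb C^{2m}=\mathbb R^{2m}\oplus F'_p$ and $F'_p\subset\mathcal U$. Hence $\mathcal U=S'\oplus F'_p$, and so $S+F_p=V$. If $s\in S'$ and $\rho s\in N_p$, then the coefficients of $P'_ps$ vanish, and so $s=0$. This proves (2), and also shows that $\rho$ is injective on $S'$. ∎

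**Theorem 3.7.** *Let $\mathcal P$ be a c-projective structure on a complex manifold $X$ of complex dimension $n\ge2$, and let $p\in X$. The following are equivalent.*

*(a) Some neighbourhood of $p$ is a projective special complex manifold whose canonical c-projective structure is $\mathcal P$.*

*(b) $\mathcal P$ is analytic near $p$ and realizable to every order at $p$.*

*(c) Near $p$, the structure $\mathcal P$ is analytic of type $(1,1)$, and one of its at most $n^2(n+1)/2$ eigenforms has a finite-dimensional envelope containing an admissible subspace which is unobstructed at $p$.*

*Proof.* Lemma 2.2 gives (a) ⇒ (b). Lemmas 3.4 and 3.5 give (c) ⇒ (a).

Assume (b). The integrability conditions of (2.4) hold to infinite order at $p$, so $\mathcal P$ has type $(1,1)$. Let $h^{(k)}$ be the trace form of a regular germ realizing $\mathcal P$ to order $k$. By Lemma 3.1, each entry of $h^{(k)}$ is a root modulo $O(k)$ of the corresponding polynomial $\chi$ in (3.2).

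For distinct power series $\lambda_0,\dots,\lambda_\nu$, Lagrange interpolation gives
$$\sum_{r=0}^{\nu}\frac{\chi(\lambda_r)}{\prod_{s\ne r}(\lambda_r-\lambda_s)}=1 .$$
Comparing orders of vanishing, we see that if all $\chi(\lambda_r)$ are $O(\nu l)$, then two of the $\lambda_r$ agree modulo $O(l)$. So, for each $l$, the $h^{(k)}$ with $k\ge\nu l$ lie in finitely many classes modulo $O(l)$. Along a diagonal subsequence, every Taylor coefficient of $h^{(k)}$ is therefore eventually constant.

The entries of the limit $h$ are formal roots of (3.2). By Artin's theorem [Ar], a formal solution of an analytic equation is approximated to any order by convergent solutions. A monic polynomial has only finitely many roots, so $h$ converges.

The conditions defining an eigenform are analytic identities, since the existence of a common kernel is expressed by minors. They hold for $h$ to every order, so $h$ is an eigenform. By (3.7), each minor of the Taylor matrix of $\Phi$ equals the corresponding minor for some regular germ. Thus $h$ has width at most $2m$, and Lemma 3.6 gives (c). ∎

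**Remark 3.8.** We have $\dim V=m+\operatorname{rank}I-\dim\mathcal K$. If the width takes its largest value $2m$, the admissible subspaces are therefore exactly the real forms of $V$ preserved by all $\mathcal J_z$. Indeed, the conjugation of such a form interchanges $F$ and $N$. Then $f$ itself is regular, and (2)–(4) hold automatically.

## 4. Global realizations

### 4.1. Analytic continuation

Roots of (3.2) may branch. The next lemma shows that the trace form of a realization does not.

**Lemma 4.1.** *Let $\mathcal P$ be analytic of type $(1,1)$, and let $U$ be a polydisc such that $\Pi$ extends to $U\times\bar U$. Then every germ at a point of $U$ of an eigenform of width at most $2m$ extends to an eigenform on $U$.*

*Proof.* If $W\equiv0$, the only eigenform is $0$, so assume $W\not\equiv0$. Let $h$, $\kappa$, $f$ and $L$ be defined on a small polydisc $U'\subset U$, with $\kappa$ normalized at its centre. Let $\Psi:U\times\bar U\to\mathbb C^m$ be a basis of solutions of (2.4), and take $\Phi=e^\kappa\Psi$. For $z\in U$ consider the following linear equations for $v\in V$:
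$$L(w)v\wedge\Psi(z,w)=0\qquad\text{for all }w\in\overline{U'} .\tag{4.1}$$

We claim that, for generic $z\in U'$, the solution space is $\mathbb Cf(z)$. Otherwise there is a local holomorphic solution $v(z)$ independent of $f(z)$. Then $Lv=\mu\Phi$, where $\mu(z,w)$ is not constant in $w$. Apply $L(w)$ to a linear relation among $f,f_a,v,v_a$, and compare the coefficients first of $\Phi_c$ and then of $\Phi$. This shows that these $2m$ vectors are independent, so they form a basis of $V$.

Expand $f_{ab}$ and $v_{ab}$ in this basis, apply $L(w)$, and take the trace-free part of the coefficients of $\Phi_c$. We obtain
$$\Pi=A_1+\mu A_2,\qquad \mu\Pi=A_3+\mu A_4,$$
with $A_1,\dots,A_4$ independent of $w$. Since $1,\mu,\mu^2$ are independent functions of $w$, we get $A_2=0$. Hence $W\equiv0$, a contradiction. This proves the claim.

The coefficients of (4.1) are holomorphic on $U$. Cramer's rule therefore gives a holomorphic solution $\tilde f:U\to V$ with $\tilde f=\lambda f$ on $U'$, where $\lambda\not\equiv0$. The identity
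$$L(w)\tilde f(z)=\lambda(z)e^{\kappa(z,w)}\,\Psi(z,w)\tag{4.2}$$
extends $\lambda e^\kappa$ holomorphically to $U\times\overline{U'}$. So $h=-\partial_z\partial_w\log(\lambda e^\kappa)$ extends meromorphically. By (3.2) the extension is locally bounded, hence holomorphic.

By Hermitian symmetry, $h$ also extends to $U'\times\bar U$, and so does $\kappa$, by integration. Since $Lf=e^\kappa\Psi$ and the values of $f$ span $V$, the map $L$ extends to $\bar U$. A second use of (4.2) and (3.2) now extends $h$ to $U\times\bar U$. The identities defining an eigenform persist. ∎

**Theorem 4.2.** *Let $X$ be simply connected and let $\mathcal P$ be analytic. Suppose that some nonempty open subset of $X$ is realizable.*

*(i) $\mathcal P$ has type $(1,1)$, and there is an eigenform $h$ of finite width on $X$ whose envelope contains an admissible subspace $S$.*

*(ii) Up to isomorphism, the realizations of $(X,\mathcal P)$ are exactly the maps (3.5), where $(h,S)$ is such a pair and $\psi$ is a homogeneous primitive of $\eta$ on $M$.*

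*(iii) If $S\cap iS=0$ or $S+iS=V$, there is exactly one such $\psi$. In particular, $X$ is realizable.*

*(iv) If $S+iS\ne V$, the set $Z=\{z: f(z)\in S+iS\}$ is empty or a closed totally geodesic complex submanifold of positive codimension. Every point outside $Z$ has a realizable neighbourhood.*

*Proof.* (i) Theorem 3.7 provides $h$ and $S$ locally, with width at most $2m$. Type $(1,1)$ persists by analyticity. Lemma 4.1 and the monodromy theorem extend $h$ to $X$. Conditions (1) and (3) persist by analyticity, and then so does (2).

(ii) By Lemma 3.4, each map (3.5) is a realization. Conversely, let $\hat f'$ be a realization with trace form $h$, and let $\mathcal U$ be the span of its image. By Lemma 2.2, $\mathcal H$ lies in the span of the components of $f'$. The transpose of this inclusion is a map $\rho:\mathcal U\to V$ with $\rho\hat f'=\hat f$, and it identifies the two $\mathbb C^*$-bundles.

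For large $l$, this $\rho$ is the map in the proof of Lemma 3.6. So it identifies $S'=\mathcal U\cap\mathbb R^{2m}$ with an admissible subspace $S$, and $\mathcal J'|_{S'}$ with $\mathcal J|_S$. We have $\mathcal U\cap\bar{\mathcal U}=S'_{\mathbb C}$ and $\mathcal U+\bar{\mathcal U}=\mathbb C^{2m}$. Lifting $C$ to $\mathcal U$ and counting dimensions gives
$$\mathcal U=S_{\mathbb C}\oplus C,\qquad \mathbb C^{2m}=S_{\mathbb C}\oplus C\oplus\bar C,\qquad\rho=\varpi\oplus1 .$$
Thus $\hat f'$ has the form (3.5) with $\psi$ homogeneous. Finally, $d\hat f'(I)\subset F'\cap S_{\mathbb C}=S^{1,0}$, which means that $d\psi|_I=\eta$.

(iii) In the first case $\mathcal K=0$. In the second case $I=T^{1,0}M$, and Cartan's formula shows that $\eta(\zeta)$ is the unique homogeneous primitive.

(iv) The set $Z$ is the quotient by $\mathbb C^*$ of the zero set of the submersion $q$. By (3.4), the components $u$ of $q(f(z))$ lie in every $\mathcal H_w$. They therefore satisfy $u_{ab}=\Gamma^c_{ab}u_c$ along $Z$, so $Z$ is totally geodesic. For $p\notin Z$, condition (4) concerns only $s=0$, and Theorem 3.7 applies. ∎

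Outside case (iii), global existence thus comes down to the linear problem of finding $\psi$.

### 4.2. Conditions of finite order

**Theorem 4.3.** *Let $\mathcal P$ be analytic, and realizable to order $8(n+1)^6$ at every point of a nonempty open set. Then some nonempty open set is realizable, so Theorem 4.2 applies to the universal covering of $X$.*

*Proof.* Put $l=8m^3$ and $k=8m^6$, so that $k\ge\nu(2l+3)$. Shrink the open set until all the polynomials (3.2) split into analytic linear factors.

At a point $p$ of this set, let $h'$ be the trace form of a regular germ realizing $\mathcal P$ to order $k$. Then $\chi_{j\bar d}(h'_{j\bar d})=O(k)$, so $h'_{j\bar d}$ agrees with one of the roots modulo $O(2l+3)$. There are finitely many matrices of roots. Hence one of them, say $h$, satisfies $h'-h=O(2l+3)$ at the points of a set $\Omega$ which is dense in some polydisc $U$. By continuity, $\mathcal P$ has type $(1,1)$ and $h$ is an eigenform on $U$.

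Suppose that $h$ has width greater than $2m$. Choose points $z_0,\dots,z_{2m}$ such that the maps $\Phi(z_r,\cdot)$ are independent. By Lemma 2.3, their $2m$-jets are independent at some $w$. So there are $2m+1$ independent functions among the components of the $\partial_w^\beta\Phi(\cdot,w)$ with $|\beta|\le2m$. Applying Lemma 2.3 again, we find that the matrix
$$\big(\partial_z^\gamma\partial_w^\beta\Phi\big)_{|\gamma|,|\beta|\le2m}$$
has rank greater than $2m$ somewhere on $U\times\bar U$. By the identity theorem, this also happens at some point $(p,\bar p)$ with $p\in\Omega$.

Normalizing $\Phi$ at $p$ does not change this rank. By (3.7), the matrix then equals the one for $\Phi'=L'f'$, which has rank at most $2m$. This is a contradiction.

So the width is at most $2m$. Then $l$ is sufficient at some point of $\Omega$, and Lemma 3.6 and Theorem 3.7 complete the proof. ∎

A *null vector* of $W$ at a point is a vector $v\ne0$ such that $v^aR^c_{ab\bar d}=0$ for some Hermitian $h$, with $R$ as in (2.3).

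**Corollary 4.4.** *Let $\mathcal P$ be analytic, and suppose that $W$ has no null vector at some point.*

*(i) If $X$ is simply connected, the following are equivalent: $X$ is realizable; $\mathcal P$ is realizable to every order at one point; $\mathcal P$ is realizable to order $8(n+1)^6$ at every point of a nonempty open set.*

*(ii) In general, $X$ is realizable if and only if $\mathcal P$ has type $(1,1)$ and there is an eigenform of finite width on $X$ with the following property. The projective action of $\pi_1(X)$ on its envelope, formed on the universal covering, lifts to a linear action preserving an admissible subspace.*

*Proof.* Let $S$ be admissible on the universal covering, and suppose that $0\ne v\in S\cap iS$. By (3.4), $v=v^0f+v^af_a$ with holomorphic coefficients. Differentiating and applying $P$ gives
$$\partial_bv^c+v^0\delta^c_b+v^a\Gamma^c_{ab}=0 .$$
Applying $\partial_{\bar d}$ gives $v^aR^c_{ab\bar d}=0$. Since $[f]$ is an immersion, $(v^a)\neq0$ on a dense set. By continuity, there is a null vector at every point, contrary to the hypothesis.

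So $S\cap iS=0$, and (i) follows from Theorems 3.7, 4.2 and 4.3.

Since $\mathcal K=0$, the realization (3.5) spans $\mathcal U=V$, with $\mathcal U\cap\bar{\mathcal U}=S_{\mathbb C}$ and $\mathcal U+\bar{\mathcal U}=\mathbb C^{2m}$. The linear automorphisms of $V$ preserving $S$ thus correspond bijectively to the real automorphisms of $\mathbb C^{2m}$ preserving $\mathcal U$. So a lift as in (ii) is the same as a lift of the deck transformations to an action on the realization. By Theorem 4.2(ii), this proves (ii). ∎

### 4.3. Circle bundles of PSCB type

In this subsection the numbered conditions and the barred symbols are those of [CH2, Definition 3.1]. Conditions (1)–(4) give the symmetries and transition laws of tensors $\bar B$ and $\bar c$. Condition (5) is the Gauss equation, and (6-1) prescribes the curvature of the circle bundle. Conditions (6-2), (6-3) and (6-4) prescribe $d^{\bar D}\bar a$, $d^{\bar D}\bar B$ and $d^{\bar D}\bar c$, respectively. Here $\bar D\in\mathcal P$, and $\bar a=\frac1{8m}\bar{\mathcal B}-\frac12P^{\bar D}$, where $P^{\bar D}$ is the Rho tensor.

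We use the following facts from [CH2, §3.1]. From (1)–(4) and (6-1) one obtains a $\mathbb C^*$-bundle $(M,J,\xi)$ and a torsion-free complex connection $D$ with $D\xi=\mathrm{Id}$. One also obtains a symmetric tensor $A$ which anticommutes with $J$ and satisfies $A_\xi=0$. The curvature of $\nabla=D+\frac12JA$ is
$$R^\nabla=\big(R^D+\tfrac14[A,A]\big)+\tfrac12J\,d^DA .$$
Both summands are computed in the proofs of [CH2, Lemmas 3.6 and 3.8], and they vanish on vertical arguments. Their horizontal parts vanish exactly when (5) and (6-3) hold. Their vertical parts vanish exactly when (6-2) and (6-4) hold.

**Theorem 4.5.** *Assume (1)–(5), (6-1) and (6-3). If $n\ge3$, then (6-2) and (6-4) hold. If $n=2$, they hold if and only if the Cotton–York tensor $d^{\bar D}P^{\bar D}$ vanishes on triples of $(1,0)$-vectors. In these cases $M$ is a realization of $(X,\mathcal P)$.*

*Proof.* By hypothesis $R^\nabla$ has vertical values. Let $\sigma(Y)$ be the $2$-form given by the coefficient of $\zeta$ in $R^\nabla Y$. As $R^\nabla$ is real, it vanishes exactly when $\sigma$ does.

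We have $\nabla_Y\zeta=Y^{1,0}$. Taken modulo vertical vectors, the second Bianchi identity therefore gives
$$\sigma(Y)\wedge dz^a=0\qquad(a=1,\dots,n).$$
For $n\ge3$ this forces $\sigma=0$. For $n=2$ it forces $\sigma(Y)\in\mathbb C\,dz^1\wedge dz^2$.

Suppose $n=2$. Derivatives in $(1,0)$-directions preserve $T^{0,1}M$, so $\sigma(Y)=0$ for $Y$ of type $(0,1)$. What remains is (6-2) on three $(1,0)$-vectors. On such vectors its right side $\bar c(\cdot,\bar B\,\cdot)$ and the term $d^{\bar D}\bar{\mathcal B}$ vanish for reasons of type. Only the Cotton–York tensor is left. ∎

The case $\bar B=0$ of this theorem appears in [CH2, Corollary 3.12].

## 5. Examples

Let $e_0,\dots,e_n$ be the standard basis of $\mathbb C^m$, and give $\mathbb C^m\oplus\mathbb C^m$ the conjugation $(x,x')\mapsto(\bar x',\bar x)$. For a holomorphic map $g:U\to\mathbb C^m$ put $\partial_0g=g-z^a\partial_ag$, and consider the graph $z\mapsto((1,z),g(z))$. The linear forms vanishing on $\overline{F_y}$ give
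$$\Phi(z,\bar y)=(1,z)-\sum_{j=0}^ng^j(z)\,\overline{\partial_jg(y)} .\tag{5.1}$$
The graph is regular wherever $j^1\Phi(z,\bar z)$ is invertible. We write $t=z^1$ and $\omega=w^1$.

### 5.1. Non-existence of a criterion of finite order

**Proposition 5.1.** *For all $n\ge2$ and $k\ge0$, there is an analytic c-projective structure on a convex neighbourhood of $0\in\mathbb C^n$ which is realizable to order $k$ at every point, and realizable near every point with $t\ne0$, but not realizable near $0$.*

*Proof.* Put $r=k+2$ and $X=\{(r-1)|t|^r<1\}$. Let
$$\Phi=\big(1+(r-1)t^r\omega^r,\;t,\;z^2-t^r\omega,\;z^3,\dots,z^n\big).$$
Then $\Delta=\det j^1\Phi=1-(r-1)^2t^r\omega^r$ is positive for $w=\bar z$. So $\Phi$ solves a unique system $u_{ab}=\Gamma^c_{ab}u_c+\Gamma^0_{ab}u$. This defines an analytic structure $\mathcal P$ of type $(1,1)$, and (2.2) holds with $\kappa=\frac1m\log\Delta$. Let $h$ be the corresponding Hermitian form.

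Along $t=0$ we have $\Gamma=O(r-1)$, so the flat structure realizes $\mathcal P$ to order $k$ there. Near a point with $t\ne0$, the map $\Phi$ is given by (5.1) with
$$g=t^re_0-(t\log t)\,e_2 .$$
So $\mathcal P$ is realizable near such a point, with trace form $h$.

Suppose that there is a realization near $0$, with tensors $B'$ and $h'$. We first show that $h'=h$. For the graph of $g$, only the components $B^c_{11}$ are nonzero, and $|B^1_{11}|^2=mh_{1\bar1}>0$ when $t\ne0$. At such a point there is therefore a frame in which the only nonzero component of $R$ is $R^1_{11\bar1}=1$.

The connected group $GL(n-1,\mathbb C)$, acting on the last $n-1$ frame vectors, fixes $W$. By Lemma 3.1 it then fixes each of the finitely many possible values of $h'$. Hence $h'=(1+m\tau)h$ for some real $\tau$, and (2.3) gives
$$\overline{B'_1}B'_1=\operatorname{diag}(1+2\tau,\tau,\dots,\tau),\qquad\overline{B'_2}B'_1=0 .$$
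If $B'_1$ were invertible, then $B'_2=0$. By the symmetry of $B'$, the second column of $B'_1$ would vanish, which is absurd. So $\tau\in\{0,-\frac12\}$, and $\tau$ is constant by continuity.

For $\tau=-\frac12$, the space $\mathcal H'_w$ contains $t\Delta^{-1/2}$. These functions span an infinite-dimensional space as $w$ varies, which is impossible for a realization. Thus $h'=h$.

By Lemma 3.6, the envelope of $h$ now contains an admissible subspace $S$ which is unobstructed at $0$. This envelope has a basis $e_0,\dots,e_n,\epsilon$ with
$$f=e_0+z^ae_a+t^r\epsilon,\qquad N=\mathbb C\big(\epsilon-(r-1)\bar t^{\,r}e_0+\bar te_2\big).$$
By (3.4), $e_0\in S^+$. So $S$ contains a vector $s=e_0+\lambda\epsilon$. At $0$ we have $(\partial_{\bar t}P)s=-\lambda e_2$, and condition (4) of Definition 3.3 gives $\lambda=0$.

Then both $e_0$ and $ie_0=\mathcal J_0e_0$ lie in $S$. By (3.4), $e_0\in F_z$ for all $z$. This is false for $t\neq0$, because $F_z$ contains $e_0+(1-r)t^r\epsilon$ and does not contain $\epsilon$. ∎

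Thus the submanifold $Z$ of Theorem 4.2 can contain points near which no realization exists. Moreover, condition (b) of Theorem 3.7 cannot be truncated at any finite order, even if it is imposed at all points.

### 5.2. Growth of the order with the dimension

**Proposition 5.2.** *Let $n\ge3$. The structure on $\mathbb C^n$ whose only nonzero symbol is $\Pi^n_{11}=e^{|t|^2}$ is realizable to order $n-2$ at every point, but no nonempty open set is realizable.*

*Proof.* A basis of solutions of (2.4) is $1,z^1,\dots,z^{n-1},z^n+G(t,\omega)$, where $G_{tt}=e^{t\omega}$. Near a point with $t=t_0$, expand $G=\sum_jG_j(t)(\omega-\bar t_0)^j$ and absorb $G_0$ into the coordinate $z^n$. By (5.1), the graph of
$$g=\sum_{j=1}^{n-2}\big(G_j(t)\,e_{j+1}-z^{j+1}(t-t_0)^je_n\big)$$
reproduces this expansion up to $j=n-2$. So it realizes $\mathcal P$ to order $n-2$.

Let $\delta_r$, for $r>0$, multiply $\partial_n$ by $r$ and fix the other coordinate vectors. Then $\delta_rW=rW$. If $(B,h)$ solves (2.3) at a point, so does $(r^{-1/2}\delta_rB,\,r^{-1}\delta_rh)$. By Lemma 3.1, the form $r^{-1}\delta_rh$ takes finitely many values, so it is independent of $r$. Letting $r\to\infty$ gives $h=0$. But $h=0$ has infinite width, since the functions $e^{t\omega}$ of $t$ are linearly independent. ∎

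### 5.3. Two realized eigenforms

**Example 5.3.** Let $n\ge2$, write $x=z^1$ and $y=z^2$, and let $X=\{\operatorname{Im}x>0,\ \operatorname{Im}y>0\}\subset\mathbb C^n$. With the standard conjugation on $\mathbb C^{2m}$, put
$$f=(1,\,x,\,x^2,\,y,\,xy,\,x^2y,\,z^3,\,xz^3,\dots,z^n,\,xz^n).$$
The coefficients are real, so $\mathcal H_w$ consists of the linear combinations of the components which vanish to second order at $w$. A basis is $(x-w^1)\Psi$, where
$$\Psi=\big(x-w^1,\;y-w^2,\;(x-w^1)(y-w^2),\;z^3-w^3,\dots,z^n-w^n\big).$$
Since $\det j^1\Psi=-(x-w^1)(y-w^2)$, the map $f$ is regular. Up to a constant,
$$m\kappa=(m+1)\log\operatorname{Im}x+\log\operatorname{Im}y .$$

The c-projective structure depends only on the span of the components of $\Psi$. It is therefore invariant under the interchange of $x$ and $y$, while the trace form is not. So in every dimension there is a structure with two realizations having different trace forms.
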